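\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\mocolim}{mocolim}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oZ}{\overline{\mathcal{Z}}}
\newcommand{\fR}{\mathfrak{R}}
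\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rx}{\mathrm{x}}
\newcommand{\lt}{\rightsquigarrow}

\setlist[enumerate,1]{label={(\roman*)}}

\title{Coaisle completions of discrete cluster categories via a single truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cummings and Gratz described the completion of a discrete cluster category of type $A$, for any coaisle metric, by means of arcs which may end at accumulation points. We give a short proof of their theorem. It rests on an observation about arbitrary t-structures: an object of the completion is determined by its restriction to a shift of the aisle, and this restriction is representable. In a discrete cluster category the representing object is a sum of arcs, and we recover the original object by moving some of their endpoints to accumulation points.
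\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Completing a triangulated category is easier to define than to carry out. Neeman \cite{Nee18,Nee20} attaches to a triangulated category $\cT$ with a good metric $\cM$ a new triangulated category $\fS_\cM$. Its objects are those colimits of Cauchy sequences, formed in $\Mod\cT$, which vanish on all sufficiently small objects. To list them one apparently has to control every Cauchy sequence in $\cT$, and this is usually avoided by embedding $\cT$ in a larger category which is already understood.

Cummings and Gratz \cite{CG24} managed without such an embedding for the discrete cluster categories $\cC(\cZ)$ of Igusa and Todorov \cite{IT15}. Here $\cZ$ is a discrete subset of the circle with finitely many accumulation points, all two-sided, and the indecomposable objects are the arcs with endpoints in $\cZ$. By Gratz and Zvonareva \cite{GZ23}, a t-structure $(\cX,\cY)$ on $\cC(\cZ)$ is encoded by a non-crossing partition $\cP$ together with a decoration $\rx$. Each block $B$ of $\cP$ singles out a subset $\oZ_B$ of the closure $\oZ$, see \eqref{E:ZB}. The desuspensions of $\cY$ form a good metric $\cM_\cY$, and the main result of \cite{CG24} is as follows.

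\begin{theorem}[{\cite[Theorem~1.2]{CG24}; Theorem~\ref{T:main} below}]\label{T:intro}
For every t-structure $(\cX,\cY)$ on $\cC(\cZ)$ there is a decomposition
\[
\fS_{\cM_\cY}\simeq\bigoplus_{B\in\cP}\fS_{\cM_\cY}(B),
\]
in which the indecomposable objects of $\fS_{\cM_\cY}(B)$ correspond bijectively to the arcs of $\oZ_B$. Morphisms between arcs, their compositions, their cones and the suspension are given by the same rules as in $\cC(\cZ)$, where an accumulation point counts as its own predecessor.
\end{theorem}

The hard part is to show that the completion contains nothing but sums of arcs. The proof in \cite{CG24} does this by bringing an arbitrary compactly supported Cauchy sequence into a standard form. It reduces to a right non-degenerate t-structure, using the lattice of t-structures, and discards superfluous summands. It then locates the remaining summands along a succession of subsequences, and builds by induction a comparison map from a sum of standard sequences called double fans.

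We look at only one term of the sequence. Let $F$ be an object of the completion, shifted so that it vanishes on $\cY$. Compact support implies that $F$ is determined by its restriction to $\cX$. The Cauchy condition implies that this restriction is represented by the truncation $A\in\cX$ of any sufficiently late term. Thus
\[
F\cong\Hom(\tau-,A),
\]
where $\tau$ is truncation to $\cX$. Since $A$ is a finite sum of arcs, this already decomposes $F$. To recognise the pieces, we move each endpoint of $A$ which is an entry of the decoration to the next accumulation point of its block. The aisle cannot detect this move, and the resulting sum of arcs vanishes on $\cY$, so it is $F$. None of the reductions above is needed, nor is Serre duality or the description of coaisles by Kreweras complements, and degenerate t-structures require no separate treatment.

We use three earlier results: Neeman's theorem that completions are triangulated, the description of $\cC(\cZ)$, and the classification of its aisles. No result of \cite{CG24} is assumed, but several ideas come from there. These are the double fans, the computation of morphisms between their colimits, and the use of shortest arcs to detect endpoints. Moreover, Lemma~\ref{L:restrict}(i) is a form of their observation that the aisle truncations of a Cauchy sequence are eventually constant \cite[Proposition~4.13]{CG24}. Stabilisation of this kind is also how Krause \cite{Kra20} defines Cauchy sequences. What we add is that one such truncation determines the colimit, together with the recipe for reading the colimit off.

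For metrics controlled by an aisle, completions are studied in \cite[Theorem~1.1]{CG24} and \cite{BCMPZ24}. We recall the short argument for aisle metrics in Section~\ref{SS:aisle}. For a non-degenerate, bounded above t-structure, Cummings and Gratz deduce from Theorem~\ref{T:intro} an additive equivalence with the category of Paquette and Y{\i}ld{\i}r{\i}m \cite{PY21}, and Matou\v{s}ek \cite{Mat26} has since shown that this equivalence is triangulated. We do not revisit that comparison.

\section{Conventions}

Subcategories are full and replete, and $\bK$ is a field. For an essentially small triangulated category $\cT$, we write $\Mod\cT$ for the category of additive functors from $\cT^{\mathrm{op}}$ to abelian groups. We regard $\cT$ as a subcategory of $\Mod\cT$ via the Yoneda embedding, so that $F(T)=\Hom(T,F)$, and we extend the suspension by $\Sigma F=F\circ\Sigma^{-1}$. The phrase ``for $m\gg n\gg0$'' means for all large $n$ and all $m$ which are large in terms of $n$. Finitely many terms of a sequence may be dropped without comment.

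\section{Preliminaries}

A \emph{good metric} on $\cT$ is a chain $\cM=(\cT=B_0\supseteq B_1\supseteq\cdots)$ of extension closed subcategories containing $0$ such that $\Sigma^{\pm1}B_{t+1}\subseteq B_t$. A sequence $\mathbf E=(E_1\to E_2\to\cdots)$ in $\cT$ is \emph{Cauchy} if, for each $t$, the cone of $E_n\to E_{n+1}$ lies in $B_t$ for $n\gg0$. By the octahedral axiom the same then holds for all $E_n\to E_m$ with $m>n$. The colimit of $\mathbf E$ in $\Mod\cT$ is denoted by $\mocolim\mathbf E$. It is computed objectwise, and so it is a cohomological functor.

A cohomological functor is \emph{compactly supported} if it vanishes on some $B_t$, and a sequence is compactly supported if its colimit is. The \emph{completion} $\fS_\cM\subseteq\Mod\cT$ consists of the colimits of compactly supported Cauchy sequences. It is closed under finite direct sums and under $\Sigma^{\pm1}$.

\begin{theorem}[{\cite[Definition~13 and Theorem~15]{Nee20}}]\label{T:Neeman}
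The category $\fS_\cM$ is triangulated with suspension $\Sigma$. Its distinguished triangles are, up to isomorphism, those colimits of Cauchy sequences of distinguished triangles of $\cT$ which lie in $\fS_\cM$.
\end{theorem}

\section{Metric completions and t-structures}

Let $(\cX,\cY)$ be a t-structure \cite{BBD} on $\cT$, normalised so that $\Sigma\cX\subseteq\cX$ and $\cY=\cX^\perp$. For $t\in\bZ$ put
\[
\cX_t=\Sigma^{-t}\cX\subseteq\cX_{t+1},\qquad \cY_t=\Sigma^{-t}\cY\supseteq\cY_{t+1}.
\]
Every object $T$ has a functorial approximation triangle $\tau_tT\to T\to Y\to\Sigma\tau_tT$ with $\tau_tT\in\cX_t$ and $Y\in\cY_t$, and $\tau_t$ is right adjoint to the inclusion of $\cX_t$. The \emph{coaisle metric} $\cM_\cY$ has $B_t=\cY_t$ for $t>0$, and the \emph{aisle metric} $\cM_\cX$ has $B_t=\cX_{-t}$ for $t>0$. Outside Section~\ref{SS:aisle} we always use the coaisle metric.

\subsection{Coaisle metric completions}

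\begin{lemma}\label{L:restrict}
Let $t\in\bZ$.
\begin{enumerate}
\item If $\mathbf E$ is Cauchy, then for $n\gg0$ the map $E_n\to\mocolim\mathbf E$ restricts to an isomorphism of functors on $\cX_t$.
\item Two cohomological functors which vanish on $\cY_t$ and have isomorphic restrictions to $\cX_t$ are isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $n\gg0$ the cone of $E_n\to E_{n+1}$ lies in $\cY_t$, and hence so does its desuspension. Therefore $\Hom(X,E_n)\to\Hom(X,E_{n+1})$ is bijective for all $X\in\cX_t$.

(ii) Let $F$ be such a functor. It vanishes on the outer terms of the triangle $\Sigma^{-1}Y\to\tau_tT\to T\to Y$, so the natural map $F(T)\to F(\tau_tT)$ is bijective. Thus $F\cong F|_{\cX_t}\circ\tau_t$.
\end{proof}

\begin{proposition}\label{P:represent}
Suppose that $F\in\fS_{\cM_\cY}$ vanishes on $\cY$. Then there is an object $A\in\cX$ such that
\[
F|_\cX\cong\Hom(-,A)|_\cX\qquad\text{and}\qquad\Hom(H,A)=0\ \text{ for all }H\in\cX_1\cap\cY.
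\]
\end{proposition}

\begin{proof}
By Lemma~\ref{L:restrict}(i) there is an object $E\in\cT$ which agrees with $F$ on $\cX_1$. Take its approximation triangle $A\to E\to Y\to\Sigma A$ with $A\in\cX$ and $Y\in\cY$. On $\cX$ we have $\Hom(-,A)\cong\Hom(-,E)\cong F$. For $H\in\cX_1\cap\cY$ consider the exact sequence
\[
\Hom(H,\Sigma^{-1}Y)\to\Hom(H,A)\to\Hom(H,E).
\]
The first term is zero because $\Sigma^{-1}Y\in\cY_1$, and the last term is $F(H)=0$.
\end{proof}

Lemma~\ref{L:restrict} also shows that an object of the completion does not depend on the morphisms in a sequence defining it. We will use this to identify cones.

\begin{corollary}\label{C:rigid}
If $\mathbf E$ and $\mathbf E'$ are compactly supported Cauchy sequences with $E_n\cong E'_n$ for $n\gg0$, then $\mocolim\mathbf E\cong\mocolim\mathbf E'$.
\end{corollary}

\begin{proof}
Choose $t$ such that both colimits vanish on $\cY_t$, and apply the two parts of Lemma~\ref{L:restrict} in turn.
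\end{proof}

\subsection{Aisle metric completions}\label{SS:aisle}

The following result is not needed later. We include it, with a condensed form of the original proof, so that both computations of \cite{CG24} are covered.

\begin{proposition}[{\cite[Theorem~1.1]{CG24}}]
The completion $\fS_{\cM_\cX}$ is the thick subcategory $\bigcup_{t\in\bZ}\cY_t$ of $\cT$.
\end{proposition}

\begin{proof}
Constant sequences show that $\bigcup_t\cY_t$ lies in $\fS_{\cM_\cX}$ and that the inclusion preserves triangles. Conversely, let $\mathbf E$ be Cauchy with colimit $F$ vanishing on $\cX_t$. Form the approximation triangles $X_n\to E_n\to Y_n\to\Sigma X_n$ for $(\cX_t,\cY_t)$. As $F(X_n)=0$, the map $X_n\to E_m$ is zero for $m\gg n$, and by adjunction so is $X_n\to X_m$. Hence $\mocolim\mathbf X=0$ and $F\cong\mocolim\mathbf Y$. For $n\gg0$ the cone of $E_n\to E_{n+1}$ and its desuspension lie in $\cX_t$. Then $\Hom(E_{n+1},-)\to\Hom(E_n,-)$ is bijective on $\cY_t$, so $Y_n\to Y_{n+1}$ is invertible. Thus $F\in\cY_t$.
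\end{proof}

\section{Discrete cluster categories of type \texorpdfstring{$A$}{A}}

Let $\cZ\subseteq S^1$ be an infinite discrete set whose accumulation points $a_1,\dots,a_N$ are all two-sided. They are listed anticlockwise, with indices modulo $N$. Intervals in $S^1$ also run anticlockwise. We put $I_i=\cZ\cap(a_i,a_{i+1})$ and $\oZ=\cZ\cup\{a_1,\dots,a_N\}$. If $N=1$, then $(a_1,a_2)$ is the circle cut open at $a_1$, and we regard its two ends as formally distinct. For $z\in\cZ$ and $n\in\bZ$, let $z^{(n)}$ be the point of $\cZ$ which lies $n$ steps anticlockwise from $z$, and write $z^\pm=z^{(\pm1)}$. We set $a_i^{(n)}=a_i$.

An \emph{arc} of a set $S\subseteq\oZ$ is a pair $\{f,f'\}\subseteq S$ with $f'\notin\{f^-,f,f^+\}$. Any other pair stands for the zero object. Two arcs \emph{cross} if their four endpoints are distinct and alternate around the circle. An \emph{orientation} of an arc is an ordering of its endpoints. For oriented arcs $F=(f,f')$ and $G=(g,g')$ of $\oZ$ we write
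\begin{equation}\label{E:leadsto}
F\lt G\qquad\text{if}\qquad g\in[f,f'^-)\ \text{ and }\ g'\in[f',f^-).
\end{equation}
We always have $F\lt F$. The two intervals are disjoint, so at most one orientation of $G$ satisfies $F\lt G$. If $F$ is an arc of $\cZ$, then there is one precisely when $\{f^-,f'^-\}$ crosses $G$.

The \emph{discrete cluster category} $\cC(\cZ)$ is a $\bK$-linear Krull--Schmidt triangulated category whose indecomposable objects are the arcs of $\cZ$. It obeys the following rules for oriented arcs $F=(f,f')$, $G=(g,g')$ and $H=(h,h')$ of $\cZ$; see \cite[Section~2.4]{IT15} and \cite[Section~2]{GZ23}.
\begin{enumerate}[label=\textbf{C\arabic*}]
\item\label{C1} $\Hom(F,G)\cong\bK$ if $F\lt G$ for some orientation of $G$, and $\Hom(F,G)=0$ otherwise.
\item\label{C2} If $F\lt G\lt H$, then the composite of non-zero maps $F\to G\to H$ is non-zero if and only if $F\lt H$.
\item\label{C3} $\Sigma\{f,f'\}=\{f^-,f'^-\}$.
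\item\label{C4} If $F\lt G$, then every non-zero map $F\to G$ has cone $\{f^-,g\}\oplus\{f'^-,g'\}$.
\end{enumerate}

\begin{remark}\label{R:composition}
Rule~\ref{C2} is usually stated as follows \cite[Lemma~2.4.2]{IT15}: if $F\lt H$, then a non-zero map $F\to H$ factors through an arc exactly when this arc has one endpoint in $[f,h]$ and the other in $[f',h']$. To pass to our form, let $F\lt G\lt H$. Going round the circle from $f$, we meet $g$, $h$, $g'$ in this order, and going round from $f'$ we meet $g'$, $h'$, $g$. So $F\lt H$ is equivalent to
\begin{equation}\label{E:between}
f\le g\le h<f'^-\quad\text{and}\quad f'\le g'\le h'<f^-,
\end{equation}
and in that case the composite is non-zero. If it were non-zero otherwise, we would have $F\lt(h',h)$ and $g\in[f,h']$. This gives $h'\in[g,f')\subseteq[g,g')$, contrary to $G\lt H$.
\end{remark}

For $z\in\cZ$, an arc crosses $\{z^-,z^+\}$ exactly when it ends at $z$. Hence, for every arc $X$ of $\cZ$,
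\begin{equation}\label{E:short}
\Hom(X,\{z^-,z^+\})\neq0\iff z^+\in X,\qquad\Hom(\{z^-,z^+\},X)\neq0\iff z^-\in X.
\end{equation}

\subsection{T-structures on \texorpdfstring{$\cC(\cZ)$}{C(Z)}}

A partition $\cP$ of $\{1,\dots,N\}$ is \emph{non-crossing} if there are no $i<k<j<\ell$ with $i,j$ in one block and $k,\ell$ in another. A \emph{decoration} of $\cP$ is a tuple $\rx=(x_1,\dots,x_N)$ with $x_i\in I_i\cup\{a_i,a_{i+1}\}$. The value $x_i=a_i$ is allowed only if $\{i\}$ is a block, and $x_i=a_{i+1}$ only if $i$ and $i+1$ share a block. To a block $B$ we attach the sets
\begin{equation}\label{E:ZB}
S_B=\cZ\cap\bigcup_{i\in B}(a_i,x_i]\quad\subseteq\quad
\oZ_B=\bigcup_{i\in B,\ x_i\neq a_i}I_i\ \cup\ \{a_i\mid i\in B,\ x_i\neq a_i,\ x_{i-1}\neq a_i\},
\end{equation}
where $(a_i,a_i]$ is empty. Note that $S_B$ is closed under $z\mapsto z^-$, and $\oZ_B$ under $z\mapsto z^\pm$.

\begin{theorem}[{\cite[Theorem~4.6]{GZ23}; \cite{Ng11} for $N=1$}]\label{T:GZ}
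The t-structures on $\cC(\cZ)$ correspond bijectively to the decorated non-crossing partitions $(\cP,\rx)$. The indecomposable objects of the aisle are the arcs of the sets $S_B$ with $B\in\cP$.
\end{theorem}

By \ref{C3}, the aisle $\cX_t$ corresponds to the same partition with decoration $(x_1^{(t)},\dots,x_N^{(t)})$.

\subsection{Double fans}

An \emph{approach} to a point $f\in\oZ$ is a sequence $(f_n)$ in $\cZ$ of the following kind. If $f\in\cZ$, then $f_n=f$. If $f=a_i$, then $f_n=z^{(n)}$ for some $z\in I_{i-1}$. In both cases $(f_n^-)$ is an approach to $f^-$.

\begin{definition}[{cf.\ \cite[Section~5]{CG24}}]
Let $F=(f,f')$ be an oriented arc of $\oZ$ and choose approaches to $f$ and $f'$. For $n\gg0$ the pairs $F_n=(f_n,f'_n)$ are arcs with $F_n\lt F_{n+1}$. Any choice of non-zero maps $F_n\to F_{n+1}$ gives a sequence $\mathbf F$, called a \emph{double fan} for $F$.
\end{definition}

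\begin{proposition}\label{P:arcs}
Up to isomorphism, $\mocolim\mathbf F$ depends only on the arc $F$, and it determines this arc. If we denote it again by $F$, then \ref{C1}--\ref{C3} hold in $\Mod\cC(\cZ)$ for all arcs of $\oZ$.
\end{proposition}

\begin{proof}
Let $\mathbf F$ and $\mathbf G$ be any double fans for $F$ and $G$. The interval $[f_n,f_n'^-)$ has its ends in $\cZ$, so for $m\gg n$ it contains $g_m$ if and only if it contains $g$. These ends tend to $f$ and $f'^-$ from the clockwise side, or are constant. So for $n\gg0$ the interval contains $g$ if and only if $[f,f'^-)$ does. The same applies to $g'$, and therefore
\begin{equation}\label{E:limit}
F_n\lt G_m\iff F\lt G\qquad\text{for }m\gg n\gg0.
\end{equation}
By the Yoneda lemma,
\[
\Hom(\mocolim\mathbf F,\mocolim\mathbf G)=\varprojlim_n\varinjlim_m\Hom(F_n,G_m).
\]
If $F\lt G$ fails for both orientations of $G$, then the terms with $m\gg n\gg0$ vanish. If $F\lt G$, they are one-dimensional, and the transition maps between them are bijective by \ref{C2} in $\cC(\cZ)$. This proves \ref{C1}, and shows that a morphism is non-zero exactly when the induced maps $F_n\to G_m$ are non-zero for $m\gg n\gg0$. A composite induces the composites $F_n\to G_m\to H_k$ for $k\gg m\gg n\gg0$, so \ref{C2} follows from \eqref{E:limit}.

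Applied to two double fans for the same arc, these rules give maps in both directions whose composites are non-zero scalars. So the two colimits are isomorphic. Conversely, by the same rules, an isomorphism between the colimits for $F$ and $G$ gives $F\lt G\lt F$ for one orientation of $G$. Then $g\in[f,f')$, $g'\in[f',f)$ and $f\in[g,g')$, which forces $f=g$. Likewise $f'=g'$. Finally, $\Sigma\mathbf F$ is a double fan for $(f^-,f'^-)$, which gives \ref{C3}.
\end{proof}

\section{Coaisle metric completions of discrete cluster categories}

Let $(\cX,\cY)$ be any t-structure on $\cC(\cZ)$, with decorated non-crossing partition $(\cP,\rx)$. Let $\fR\subseteq\Mod\cC(\cZ)$ consist of the finite direct sums of arcs of the sets $\oZ_B$ with $B\in\cP$. This is the \emph{combinatorial completion} of \cite{CG24}. It is closed under $\Sigma^{\pm1}$. Since arcs have endomorphism ring $\bK$, it is Krull--Schmidt and closed under summands. Moreover,
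\begin{equation}\label{E:orthogonal}
\Hom(F,G)=0\qquad\text{for arcs $F$ of $\oZ_B$ and $G$ of $\oZ_{B'}$ with $B\neq B'$.}
\end{equation}
Indeed, $\oZ_B$ lies in $\bigcup_{i\in B}[a_i,a_{i+1})$, and similarly for $B'$. So $F$ and $G$ have no common endpoint, and $F\lt G$ would make them cross. This is impossible because $\cP$ is non-crossing.

\subsection{Arcs lie in the completion}

\begin{lemma}\label{L:fans}
Let $F$ be an arc of $\oZ_B$.
\begin{enumerate}
\item Every double fan for $F$ is Cauchy.
\item If $z^{(2)}\in S_B$ for each endpoint $z$ of $F$ which lies in $\cZ$, then $F$ vanishes on $\cY$.
\end{enumerate}
Consequently $\fR\subseteq\fS_{\cM_\cY}$.
\end{lemma}

\begin{proof}
(i) The cone of $F_n\to F_{n+1}$ is $\{f_n^-,f_{n+1}\}\oplus\{f_n'^-,f'_{n+1}\}$, and by symmetry it suffices to treat the first summand. It is zero if $f\in\cZ$, and it is $\{f_n^-,f_n^+\}$ if $f=a_i$. In the latter case $x_{i-1}\neq a_i$. So, for fixed $t$ and $n\gg0$, no arc in $\cX_t$ ends at $f_n^+$. By \eqref{E:short} the summand then lies in $\cX_t^\perp=\cY_t$.

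(ii) Suppose that $\Hom(Y,F)\neq0$ for an arc $Y\in\cY$, so that $\Sigma Y$ crosses $F$. If $a_i$ is an endpoint of $F$, then $x_i\neq a_i$, and so all $z\in I_i$ just after $a_i$ satisfy $z^{(2)}\in S_B$. Replace each such endpoint by a point $z$ of this kind, close enough to preserve the crossing. We obtain an arc of the form $\Sigma^2X$, with $X\in\cX$, which crosses $\Sigma Y$. Then $\Sigma X$ crosses $Y$, so $\Hom(X,Y)\neq0$, which is absurd.

For any arc $F$ of $\oZ_B$ and $t\gg0$, the arc $\Sigma^tF$ satisfies the hypothesis of (ii). Hence $F$ vanishes on $\cY_t$, and with (i) we get $F\in\fS_{\cM_\cY}$.
\end{proof}

\subsection{Every object of the completion is a sum of arcs}

Let $B\in\cP$. For $u\in S_B$ we define
\[
\widehat u=\begin{cases}a_j&\text{if $u=x_i$, where $j$ follows $i$ in the cyclic order on $B$,}\\ u&\text{if $u$ is not an entry of $\rx$,}\end{cases}
\]
with $j=i$ if $B=\{i\}$. In the first case $a_j$ belongs to $\oZ_B$. Indeed, $x_j=a_j$ would force $B=\{j\}$ and so $i=j$, while $x_{j-1}=a_j$ would force $j-1\in B$ and so $i=j-1$. Both contradict $x_i\in\cZ$. Thus $u\mapsto\widehat u$ is an injective map $S_B\to\oZ_B$, and by construction
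\begin{equation}\label{E:gap}
(u,\widehat u\,]\cap S_B=\varnothing.
\end{equation}

\begin{lemma}\label{L:push}
Let $A=(u,v)$ be an arc of $S_B$ which does not end at $x_i^-$ for any $x_i\in\cZ$. Then the arc $\widehat A=(\widehat u,\widehat v)$ of $\oZ_B$ vanishes on $\cY$, and its restriction to $\cX$ is isomorphic to that of $A$.
\end{lemma}

\begin{proof}
An endpoint $z\in\cZ$ of $\widehat A$ lies in $S_B$ and is neither some $x_i$ nor some $x_i^-$. So $z^{(2)}\in S_B$, and $\widehat A$ vanishes on $\cY$ by Lemma~\ref{L:fans}(ii).

Let $T=(p,q)$ be an oriented arc of $S_B$. The points $p,p^-,q,q^-$ all lie in $S_B$. By \eqref{E:gap}, the interval $[p,q^-)$ therefore contains $u$ if and only if it contains $\widehat u$, and $[q,p^-)$ contains $v$ if and only if it contains $\widehat v$. That is,
\[
T\lt A\iff T\lt\widehat A.
\]
Taking $T=A$ gives a non-zero map $\eta\colon A\to\widehat A$. By \ref{C1} and \ref{C2}, the map $\Hom(T,\eta)$ is bijective for every arc $T$ of $S_B$. For the remaining arcs $T$ in $\cX$ its source and target vanish by \eqref{E:orthogonal}. So $\eta$ restricts to an isomorphism on $\cX$.
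\end{proof}

\begin{theorem}[{\cite[Theorem~6.4]{CG24}}]\label{T:agree}
We have $\fS_{\cM_\cY}=\fR$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:fans} it remains to show that every $F\in\fS_{\cM_\cY}$ lies in $\fR$. After suspending, we may assume that $F$ vanishes on $\cY$. Take $A\in\cX$ as in Proposition~\ref{P:represent} and write it as a sum of arcs $A_1\oplus\dots\oplus A_r$.

Let $x_i\in\cZ$. The arc $H=\{x_i^-,x_i^+\}$ lies in $\cX_1$. It also lies in $\cY$ by \eqref{E:short}, since no arc in $\cX$ ends at $x_i^+$. Hence $\Hom(H,A)=0$, and by \eqref{E:short} again no $A_k$ ends at $x_i^-$.

Lemma~\ref{L:push} now shows that $\widehat A_1\oplus\dots\oplus\widehat A_r\in\fR$ vanishes on $\cY$ and has the same restriction to $\cX$ as $F$. By Lemma~\ref{L:restrict}(ii) it is isomorphic to $F$.
\end{proof}

\subsection{The combinatorial description}

For $B\in\cP$, let $\fS_{\cM_\cY}(B)$ consist of the finite direct sums of arcs of $\oZ_B$.

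\begin{theorem}[{\cite[Theorem~6.22]{CG24}}]\label{T:main}
The completion of $\cC(\cZ)$ with respect to $\cM_\cY$ decomposes as
\[
\fS_{\cM_\cY}\simeq\bigoplus_{B\in\cP}\fS_{\cM_\cY}(B).
\]
It is triangulated, and its distinguished triangles are, up to isomorphism, the colimits of compactly supported Cauchy sequences of distinguished triangles of $\cC(\cZ)$. The isomorphism classes of indecomposable objects of $\fS_{\cM_\cY}(B)$ correspond bijectively to the arcs of $\oZ_B$, and these obey \ref{C1}--\ref{C4}. In particular, if $F=(f,f')$ and $G=(g,g')$ are arcs of $\oZ_B$ with $F\lt G$, then every non-zero map $\varphi\colon F\to G$ fits into a distinguished triangle
\begin{equation}\label{E:triangle}
F\xrightarrow{\ \varphi\ }G\longrightarrow\{f^-,g\}\oplus\{f'^-,g'\}\longrightarrow\Sigma F.
\end{equation}
\end{theorem}

\begin{proof}
Everything except \eqref{E:triangle} is contained in Theorems~\ref{T:Neeman} and~\ref{T:agree}, Proposition~\ref{P:arcs} and \eqref{E:orthogonal}.

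Choose double fans for $F$ and $G$, using the same approach for a shared endpoint. Either $g=f$, or $g$ lies in the interior of $[f,f'^-)$, and similarly for $g'$. Hence $F_n\lt G_m$ for all $m\geq n\gg0$. The computation in Proposition~\ref{P:arcs} thus shows that $\varphi$ is the colimit of a morphism of sequences consisting of non-zero maps $\varphi_n\colon F_n\to G_n$.

By the $3\times3$ lemma \cite[Proposition~1.1.11]{BBD}, this extends to a sequence of distinguished triangles $F_n\to G_n\to C_n\to\Sigma F_n$ in which $\cone(C_n\to C_{n+1})$ is an extension of $\Sigma\cone(F_n\to F_{n+1})$ by $\cone(G_n\to G_{n+1})$. So $\mathbf C$ is Cauchy. Its colimit $C$ is compactly supported, because $G\to C\to\Sigma F$ is exact. Therefore $F\to G\to C\to\Sigma F$ is distinguished.

By \ref{C4} in $\cC(\cZ)$ we have $C_n\cong\{f_n^-,g_n\}\oplus\{f_n'^-,g'_n\}$. If $g=f$, then both $\{f_n^-,g_n\}$ and $\{f^-,g\}$ are zero. Otherwise $\{f^-,g\}$ is an arc of $\oZ_B$, and the arcs $\{f_n^-,g_n\}$ are the terms of a double fan for it. The second summand behaves in the same way. Lemma~\ref{L:fans} and Corollary~\ref{C:rigid} give $C\cong\{f^-,g\}\oplus\{f'^-,g'\}$.
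\end{proof}

\begin{remark}
Let $U=(u,u')$ and $W=(w,w')$ be arcs of $\oZ_B$. Suppose that $w<u<w'<u'$, or that $u=w$ is an accumulation point and $w<w'<u'$. Then $\Sigma^{-1}W\lt U$, and rotating \eqref{E:triangle} gives
\[
U\to\{w,u\}\oplus\{w',u'\}\to W\to\Sigma U,
\]
where $\{w,u\}=0$ in the second case. This is the form of the triangles in \cite[Theorem~1.2]{CG24}.
\end{remark}

\begin{remark}
Written out, the condition in \ref{C2} is \eqref{E:between}. In \cite{CG24} it appears as $f\le g\le h$ and $f'\le g'\le h'$, and the upper bounds in \eqref{E:between} have to be understood. For instance, identify some $I_i$ with $\bZ$. The arcs $F=(0,10)$, $G=(3,13)$ and $H=(10,15)$ satisfy $F\lt G\lt H$ and the shorter inequalities, yet $\Hom(F,H)=0$.
\end{remark}

\section{An example}

Let $N=3$ and $\cP=\{\{1,3\},\{2\}\}$, with $x_1,x_2,x_3\in\cZ$. Then
\[
\oZ_{\{1,3\}}=\{a_1,a_3\}\cup I_1\cup I_3,\qquad\oZ_{\{2\}}=\{a_2\}\cup I_2,\qquad
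\widehat x_1=a_3,\quad\widehat x_2=a_2,\quad\widehat x_3=a_1.
\]
Put $z=x_3^{(-2)}$ and $A=\{z,x_1\}$. By Lemma~\ref{L:push}, the object of the completion which vanishes on $\cY$ and agrees with $A$ on $\cX$ is $\widehat A=\{z,a_3\}$. It is the colimit of the double fan with terms $\{z,x_2^{(n)}\}$, whose moving endpoint runs through the other block.

One might have expected to recover $\widehat A$ by letting $x_1$ run to the end of its own interval. The sequence with terms $\{z,x_1^{(n)}\}$ is indeed Cauchy. However, its colimit $\{z,a_2\}$ joins two different blocks, and so it is not compactly supported. This is why the map $u\mapsto\widehat u$ jumps across the gap between consecutive intervals of a block.

Finally, change $x_3$ to $a_1$, as is allowed because $3$ and $1$ share a block. Then $a_1$ is no longer of the form $\widehat u$, and accordingly no arc in the completion ends there.

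\end{document}
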